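\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\def\Sch{\mathfrak{S}}
\def\supp{\operatorname{supp}}
\def\ini{\operatorname{in}}
\def\rng{\operatorname{rng}}
\def\diam{\operatorname{diam}}
\def\n{\mathfrak{n}}
\def\U{\mathcal{U}}

\begin{document}
\begin{center}
{\Large\bf Semiring Complexity of Schubert and Key Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
Fomin, Grigoriev and Koshevoy asked whether Schur polynomials can be computed with polynomially many additions and multiplications. We answer this question in the negative for two families that contain the Schur polynomials: we exhibit key polynomials and Schubert polynomials in $n$ variables that require $2^{\Omega(\sqrt n)}$ operations. The bound holds even for approximating the coefficients within an exponential factor, although the supports are easy to compute. The proof compares a circuit with a random face of the Newton polytope. The question for Schur polynomials themselves remains open.

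\section{Introduction}

This paper concerns the cost of computing Schubert polynomials and key polynomials without subtraction or division. A \emph{monotone circuit} starts from variables and positive real constants, and each gate adds or multiplies two earlier nodes. The \emph{semiring complexity} $L(f)$ is the least number of gates in such a circuit for $f$. Demmel and Koev \cite{DK} computed a Schur polynomial $s_\lambda(x_1,\ldots,x_n)$ with $e^{O(\sqrt{|\lambda|})}n$ gates. Fomin, Grigoriev and Koshevoy \cite{FGK} asked whether polynomially many gates suffice, see also \cite[Section 2]{FGNS}. They expected a negative answer, and pointed out that the classical lower bounds \cite{JS,Sch} cannot give it, since these depend only on the support of a polynomial.

We settle the same question for key polynomials and for Schubert polynomials, with an exponential lower bound. To our knowledge, no superpolynomial bound has been published for either family. Lower bounds are known for certain monomial symmetric polynomials \cite{GK}, where the support is already hard. Bounds that depend on coefficients were obtained by Yehudayoff \cite{Yeh}, Srinivasan \cite{Sri}, and Chattopadhyay, Datta and Mukhopadhyay \cite{CDM}, for polynomials designed for that purpose.

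Both of our families are characters attached to diagrams. Let $D$ be a finite set of boxes in rows $1,\ldots,n$. We regard each column $C$ of $D$ as a set of rows, and write $R_p$ for the set of columns in which row $p$ has a box. Let $u_1,\ldots,u_n$ be the standard basis of $\mathbb C^n$, and let $\n$ be the Lie algebra spanned by the matrix units $E_{pq}$ with $p<q$. Put
\[
v_D=\bigotimes_C\ \bigwedge_{p\in C}u_p,\qquad V_D=\U(\n)\,v_D,
\]
and let $\chi_D(x_1,\ldots,x_n)$ be the character of $V_D$.

Our bound applies to the following diagrams. Take $n=2k^2$. To each \emph{position} $(t,c)\in\{1,\ldots,k\}^2$ assign two rows, denoted $(t,c)^*$ and $(t,c)$; their \emph{level} is $c$. Order the rows by increasing $t$, then by decreasing $c$, with $p^*$ immediately before $p$. For rows $p,q$ at positions $(t,c),(t',c')$, write
\[
p\prec q\quad\text{if}\quad t<t'\ \text{ and }\ c<c'.
\]
An \emph{edge} is a pair $e=(p,q)$ of unstarred rows with $q-p\in\{(1,1),(1,2),(2,1)\}$. Its \emph{length} is $\ell_e=|R_q\setminus R_p|$. We call $D$ a \emph{grid diagram of order $k$} if
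\begin{itemize}
\item[(G1)] $R_q\subseteq R_p$ whenever $p$ comes before $q$ and $p\not\prec q$;
\item[(G2)] $R_q\setminus R_p=R_q\setminus R_{p^*}$ for every edge $(p,q)$;
\item[(G3)] there is an integer $M\ge1$ such that $M\le\ell_e\le 6M$ for every edge $e$.
\end{itemize}
For polynomials, $f\le g$ means coefficientwise comparison.

\begin{theo}\label{main}
There are absolute constants $\gamma>0$ and $k_0$ with the following property. If $D$ is a grid diagram of order $k\ge k_0$, and $f\le\chi_D\le Kf$ for some $K\ge1$, then
\[
K\cdot L(f)\ge 2^{\gamma k}.
\]
\end{theo}

No argument based on the support alone can prove Theorem \ref{main}. By Fink, M\'esz\'aros and St.\,Dizier \cite{FMS}, $\chi_D$ has the same support as the product, over the columns $C$, of the characters of the single columns. Each factor is the basis generating polynomial of a Schubert matroid, and dynamic programming computes it with $O(n^2)$ gates.

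A small example shows what the coefficients add. A diagram with three rows and two boxes, both in the last row, has character
\[
x_1^2+x_2^2+x_3^2+x_1x_2+x_1x_3+x_2x_3.
\]
This has the same support as $(x_1+x_2+x_3)^2$, but it is irreducible. Hence a product that is close to it must put nearly all the variation into one factor. We use such local restrictions to assign the edges of a grid diagram to the two factors of a product. When the two factors are balanced, the restrictions fail at $\Omega(k)$ places. A random face of the Newton polytope detects a constant fraction of these failures, and each costs a constant factor.

We now specialize $D$. The \emph{skyline diagram} of a composition $\alpha$ has $R_p=\{1,\ldots,\alpha_p\}$. In this case $V_D$ is a Demazure module, and $\chi_D$ is the key polynomial $\kappa_\alpha$ \cite{Dem,RS}. Thus $\kappa_\alpha=x^\alpha$ when $\alpha$ is weakly decreasing, and otherwise $\kappa_\alpha=\pi_i\kappa_{s_i\alpha}$ for any $i$ with $\alpha_i<\alpha_{i+1}$, where
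\[
\pi_if=\frac{x_if-x_{i+1}s_if}{x_i-x_{i+1}}.
\]
The \emph{Rothe diagram} of a permutation $w$ has $R_p=\{j<w(p): w^{-1}(j)>p\}$. In this case $\chi_D$ is the Schubert polynomial $\Sch_w$, by a theorem of Kra\'skiewicz and Pragacz \cite{KP}.

Let $\alpha^{(k)}$ be the concatenation of $k$ copies of $(k,k,k-1,k-1,\ldots,1,1)$. Let $w^{(k)}\in S_{3k^2}$ take the value $3kc+1-i$ at the $i$-th row of level $c$, and list the remaining $k^2$ values increasingly at the end. For example,
\[
\alpha^{(2)}=(2,2,1,1,2,2,1,1),\qquad w^{(2)}=[12,11,6,5,10,9,4,3,1,2,7,8].
\]

\begin{theo}\label{app}
For $k\ge k_0$, we have $L(\kappa_{\alpha^{(k)}})\ge2^{\gamma k}$ and $L(\Sch_{w^{(k)}})\ge 2^{\gamma k}$.
\end{theo}

Both polynomials have $2k^2$ variables and degree $O(k^4)$.

\medskip\noindent{\it Remark.}
We do not settle the original problem of \cite{FGK}. Schur polynomials are the key polynomials of weakly increasing compositions. Their diagrams do not have the two-dimensional structure that our proof uses.
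\medskip

Section 2 describes the faces of the Newton polytope that we need. Section 3 studies how the uniform distribution on a trapezoid can split into independent summands. These results are combined in Section 4 to prove Theorem \ref{main}, and Theorem \ref{app} is deduced in Section 5.

\section{Faces of the Newton polytope}

Until the end of Section 4, $D$ is a grid diagram. Write $\chi=\chi_D$ and $\alpha=(|R_p|)_p$. For a vector $m$ and a set $S$ of rows, put $m(S)=\sum_{p\in S}m_p$. Let $D|S$ be the diagram formed by the rows in $S$; its character is a polynomial in the $x_p$ with $p\in S$, homogeneous of degree $\alpha(S)$.

For $y\in\mathbb R^n$ and a nonzero polynomial $f$, let $\ini_y f$ be the sum of the terms of $f$ whose exponent $m$ maximizes $y\cdot m$. Call $y$ \emph{monotone} if $p\prec q$ implies $y_p\le y_q$. An \emph{upper set} is a set of rows whose indicator vector is monotone. The first lemma is a reduction rule of the kind established for Demazure modules by Besson, Jeralds and Kiers \cite{BJK}. It uses only (G1).

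\begin{lem}\label{face}
If $y$ is monotone with level sets $P_1,\ldots,P_r$, then
\[
\ini_y\chi=\chi_{D|P_1}\cdots\chi_{D|P_r}.
\]
In particular, $m(U)\le\alpha(U)$ for every upper set $U$ and every $m\in\supp\chi$.
\end{lem}

\begin{proof}
Decompose $\n=\n_-\oplus\n_0\oplus\n_+$ according to the sign of $y_p-y_q$ on $E_{pq}$. If $E_{pq}\in\n_+$, then $p\not\prec q$. By (G1), every column containing $q$ contains $p$, so $E_{pq}v_D=0$. The Poincar\'e--Birkhoff--Witt theorem gives $V_D=\U(\n_-)\U(\n_0)v_D$. Hence the part of largest $y$-degree is $\U(\n_0)v_D$. After regrouping the factors, $v_D=\pm\bigotimes_i v_{D|P_i}$, and $\n_0$ is the direct sum of the strictly upper triangular algebras of the $P_i$. So $\U(\n_0)v_D$ is the tensor product of the modules $V_{D|P_i}$.
\end{proof}

For an edge $e=(p,q)$, let $\alpha^e$ be obtained from $\alpha$ by adding $\ell_e$ in coordinate $p$ and subtracting $\ell_e$ in coordinate $q$. Since $E_{pq}^{\ell_e}v_D\ne0$, this is an exponent of $\chi$. Likewise, its restriction to any $S\supseteq e$ is an exponent of $\chi_{D|S}$. The next proof works one column at a time, as do the descriptions of the inequalities \cite{FMS} and the greedy vertices \cite{FG} of the Newton polytope.

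\begin{lem}\label{four}
Let $e=(p,q)$ be an edge. Suppose that $U$ is disjoint from $e$, and that $U$ and $U\cup e$ are upper sets. If $U\subseteq S\subseteq U\cup e$ and $m\in\supp\chi$, then
\[
m(S)\le\max\{\alpha(S),\alpha^e(S)\}.
\]
\end{lem}

\begin{proof}
The set $U\cup\{q\}$ is also an upper set, so only $S=U\cup\{p\}$ needs an argument. As $V_D$ lies in the tensor product of the modules of the columns, $m$ is a sum of weights of these modules. Let such a weight, for a column $C$, be the indicator vector of $C'$. A single column satisfies (G1), so Lemma \ref{face} gives
\[
|C'\cap S|\le\min\{|C\cap U|+1,\ |C\cap(U\cup e)|\}.
\]
The right side equals $|C\cap S|+1$ if $q\in C$ and $p\notin C$, and equals $|C\cap S|$ otherwise. Summing over $C$ gives $m(S)\le\alpha(S)+\ell_e=\alpha^e(S)$.
\end{proof}

We measure distances between rows by the $\ell^1$-distance between their positions. A set $P$ of rows is \emph{convex} if $p\prec r\prec q$ and $p,q\in P$ imply $r\in P$.

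\begin{lem}\label{blocks}
Let $P_1,\ldots,P_r$ be convex sets such that, for $i\ne j$, the distance between $P_i$ and $P_j$ exceeds $(\diam P_i+\diam P_j)/2$. Then some monotone $y$ has as its level sets the $P_i$ and the remaining singletons.
\end{lem}

\begin{proof}
Draw an arc from one part to a different part if some row of the first is $\prec$ some row of the second. It suffices to exclude a simple directed cycle. A cycle of singletons contradicts the partial order, and a cycle through exactly one $P_i$ contradicts convexity. In the remaining case, transitivity lets us skip the singletons. After renumbering, we obtain $p_i,q_i\in P_i$ with $p_i\prec q_{i+1}$, the indices being cyclic.

Let $H$ be the sum of the two coordinates of a position. If $p\prec q$, then $H(q)-H(p)$ is the distance from $p$ to $q$. Therefore
\[
\sum_i\diam P_i<\sum_i\bigl(H(q_{i+1})-H(p_i)\bigr)=\sum_i\bigl(H(q_i)-H(p_i)\bigr)\le\sum_i\diam P_i,
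\]
a contradiction.
\end{proof}

\section{Splittings of a trapezoid}

For integers $1\le\ell'\le\ell$, put
\[
T(\ell,\ell')=\{m\in\mathbb Z_{\ge0}^3: m_1+m_2+m_3=\ell,\ m_3\le\ell'\}.
\]
An \emph{$\varepsilon$-splitting} of $T=T(\ell,\ell')$ is a pair of independent random vectors $X,Y\in\mathbb Z^3$, with supports $A,B$, such that $A+B\subseteq T$ and $X+Y$ is within total variation distance $\varepsilon$ of the uniform distribution on $T$. The coordinate sum is then constant on each of $A$ and $B$. With all extrema taken over $a\in A$, define
\begin{align*}
\rng_i(A)&=\max a_i-\min a_i &&(i=1,2,3),\\
\sigma_j(A)&=\max a_1+\max a_j-\max(a_1+a_j)&&(j=2,3).
\end{align*}
These quantities are translation invariant and additive under Minkowski sums, and $0\le\sigma_j\le\rng_1$. We call $A$ \emph{small} if $\rng_i(A)\le\ell/100$ for all $i$.

\begin{prop}\label{local}
There is an absolute constant $\varepsilon>0$ such that the following hold for every $\varepsilon$-splitting of $T(\ell,\ell')$ with $M\le\ell'\le\ell\le6M$.
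\begin{itemize}
\item[\rm(i)] For each $S\subseteq\{1,2,3\}$, the maximum and the minimum of $m(S)$ on $A+B$ are within $M/100$ of those on $T$.
\item[\rm(ii)] $\sigma_3(A)\le\sigma_2(A)+M/100$, and likewise for $B$.
\item[\rm(iii)] If $\ell=\ell'$, then $A$ or $B$ is small.
\end{itemize}
\end{prop}

Part (iii) rests on two indecomposability statements. The first is known in much greater generality \cite{DZ}. We prove both for completeness.

\begin{lem}\label{irr}
The complete homogeneous polynomial $h_\ell(x_1,x_2,x_3)$ is irreducible over $\mathbb C$ for $\ell\ge1$.
\end{lem}

\begin{proof}
By B\'ezout's theorem, it is enough to show that its partial derivatives have no common zero $x\ne0$. The generating function $\sum_j h_jt^j=\prod_i(1-x_it)^{-1}$ shows that $\sum_i\partial_i$, $\sum_i x_i\partial_i$ and $\sum_ix_i^2\partial_i$ send $h_\ell$ to
\[
(\ell+2)h_{\ell-1},\qquad \ell h_\ell,\qquad(\ell+1)h_{\ell+1}-h_1h_\ell,
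\]
respectively. At a common zero, three consecutive $h_j$ therefore vanish. They satisfy a linear recurrence of order three, so all later ones vanish. The generating function is then a polynomial in $t$, which forces $x=0$.
\end{proof}

\begin{lem}\label{tri}
Let $X,Y$ be bounded independent random vectors in $\mathbb R^2$. If $X+Y$ is uniform on the triangle with vertices $(0,0),(1,0),(0,1)$, then $X$ or $Y$ is constant.
\end{lem}

\begin{proof}
Let $\Phi_X(u,v)=\mathbb E\,e^{uX_1+vX_2}$, and define $\Phi_Y$ similarly. These functions are entire, and their product is
\[
\Phi(u,v)=2\,\frac{\varphi(u)-\varphi(v)}{u-v},\qquad\text{where }\varphi(u)=\frac{e^u-1}{u}.
\]

We first parametrize the zeros of $\Phi$. The map $\psi(z)=ze^z$ is a covering over $\mathbb C\setminus\{0,-1/e\}$, whose sheets are the branches $W_j$ $(j\in\mathbb Z)$ of the Lambert function. From a base point in the upper half plane, a large circle acts on the sheets by $W_j\mapsto W_{j+1}$, and a simple loop around $-1/e$ transposes $W_{-1}$ and $W_0$, see \cite[Section 4]{Lam}. So the monodromy group contains all adjacent transpositions, and is transitive on ordered triples of distinct sheets. It follows that
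\[
Z=\{(s,a,b): s,a,b\text{ distinct},\ \psi(s)=\psi(a)=\psi(b)\notin\{0,-1/e\}\}
\]
is a connected Riemann surface. On $Z$ we have $\varphi(s-a)=\varphi(s-b)=-1/s$, and hence $\Phi(s-a,s-b)=0$. By connectedness, one factor, say $\Phi_X$, vanishes at all these points.

At any zero $(u,v)$ of $\Phi$, the numbers $\varphi(u)$ and $\varphi(v)$ have a common value $\lambda$. Call the zero \emph{ordinary} if $\lambda\notin\{0,1\}$, $\lambda$ is not a critical value of $\varphi$, and $\psi(-1/\lambda)\ne-1/e$. Only countably many zeros are not ordinary. At an ordinary zero, $0,u,v$ are distinct, and $s=-1/\lambda$ gives a point $(s,s-u,s-v)\in Z$. Thus $\Phi_X(u,v)=0$. Moreover, $\partial\Phi/\partial u=2\varphi'(u)/(u-v)\ne0$ there, so $\Phi_Y(u,v)\ne0$.

The zero set of $\Phi_Y$ is therefore countable. For an entire function of two variables, this means that it is empty. On each coordinate axis, $\Phi_Y$ is a zero-free entire function of exponential type, and so is the exponential of a linear function. Hence both coordinates of $Y$ are constant.
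\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(i) Each vertex of the convex hull of $T$ is a corner of one of the triangles
\[
(\ell-\ell',0,0)+T(\ell',\ell'),\qquad(0,\ell-\ell',0)+T(\ell',\ell'),
\]
both contained in $T$. So at least $(M/100)^2/2$ points of $T$ are within $M/100$ of that vertex in every coordinate. Since $|T|\le49M^2$, the set $A+B$ contains one of them if $\varepsilon<10^{-6}$. This proves (i), because the coordinate sum is constant on $T$.

(ii) Let $N$ be the coordinate sum on $A$. For $\{j,j'\}=\{2,3\}$, put
\[
\omega_j(A)=N-\min a_1-\max a_j-\min a_{j'}\ge0.
\]
Both $\sigma_2-\sigma_3$ and $\omega_3-\omega_2$ are equal to $\rng_2-\rng_3$. By (i),
\[
\omega_2(A)+\omega_2(B)\le\ell-\max_{m\in A+B}m_2\le M/100.
\]
Thus $\sigma_2(A)-\sigma_3(A)\ge-\omega_2(A)\ge-M/100$, and the same holds for $B$.

(iii) Otherwise there are $\varepsilon_i$-splittings of $T(\ell_i,\ell_i)$ with $\varepsilon_i\to0$ and neither support small. Translate the two summands in opposite directions so that $0\in B$. Then $A\subseteq T$ and $B\subseteq T-T$. Passing to a subsequence, we have two cases.

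\noindent Case 1. $\ell_i=\ell$ is constant. We may assume that $A$ and $B$ are constant and that the two distributions converge. The generating functions of the limits are Laurent polynomials whose product is a multiple of $h_\ell$. By Lemma \ref{irr}, one limit is a point mass. The other is then uniform on a translate of $T$. So one of $A,B$ contains a translate of $T$, and $A+B\subseteq T$ forces the other to be a single point, a contradiction.

\noindent Case 2. $\ell_i\to\infty$. Divide by $\ell_i$ and pass to weak limits. The sum of the limits is uniform on a triangle. By Lemma \ref{tri}, one limit is a point mass, and so the other is uniform on a translate of the triangle. The supports converging to the latter have all three ranges at least $(1-o(1))\ell_i$. By additivity, the other supports have ranges $o(\ell_i)$, again a contradiction.
\end{proof}

We fix this $\varepsilon$ for the rest of the paper.

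\section{Proof of Theorem \ref{main}}

We first introduce sets of three rows, called tests, and the faces that they define. We then show that a product which divides the edges evenly between its factors fails many tests. Finally, we extract such products from a circuit. The combination of a product decomposition with planar isoperimetry goes back to Valiant \cite{Val}. For other uses of Newton polytopes in monotone lower bounds, see Hrube\v s and Yehudayoff \cite{HY}.

\subsection{Tests and sparse families}

A \emph{site} is an element of $\{1,\ldots,k-2\}^2$. For a position $z$, write
\[
e^0_z=(z,z+(1,1)),\qquad e^1_z=(z,z+(1,2)),\qquad e^2_z=(z,z+(2,1))
\]
when these edges exist. There are seven \emph{tests} at each site $z$. The three \emph{triangle tests} are the sets $\{p^*,p,q\}$ with $(p,q)=e^i_z$; the one for $e^0_z$ is called \emph{basic}. The four \emph{link tests} are
\[
e^0_z\cup e^1_z,\qquad e^1_z\cup e^0_{z+(0,1)},\qquad e^0_z\cup e^2_z,\qquad e^2_z\cup e^0_{z+(1,0)}.
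\]
Each test has three rows, with positions in the square $z+\{0,1,2\}^2$. One row, the \emph{apex}, is comparable with the other two, which are incomparable with each other. These comparabilities are covering relations, so tests are convex. The \emph{sign} of a test is $+$ if the apex is the larger element, and $-$ otherwise.

\begin{lem}\label{shape}
The nonzero coefficients of $\chi_{D|\tau}$ are equal to $1$ for every test $\tau$. Its rows can be numbered $r_1,r_2,r_3$, with $r_1$ the apex, so that the support multiplied by the sign is a translate of $T(\ell,\ell')$, where $M\le\ell'\le\ell\le6M$. For a link test, $\ell$ and $\ell'$ are the lengths of the edges $\{r_1,r_2\}$ and $\{r_1,r_3\}$. For the triangle test of an edge $e$, we have $e=\{r_1,r_2\}$ and $\ell=\ell'=\ell_e$.
\end{lem}

\begin{proof}
Call the rows $1,2,3$ in their order in $D$. A column that is an initial segment only multiplies the character by a monomial, so we discard such columns.

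If the sign is $+$, then (G1) gives $R_2\subseteq R_1$, and the remaining columns are $\{3\}$ and $\{1,3\}$. We obtain the key polynomial
\[
\kappa_{(\ell-\ell',0,\ell)}=\sum_{j=0}^{\ell'}x_1^{\ell-\ell'+j}h_{\ell-j}(x_2,x_3),
\]
where $\ell=|R_3\setminus R_2|$ and $\ell'=|R_3\setminus R_1|$. Take $(r_1,r_2,r_3)=(3,2,1)$. For a triangle test, $\ell=\ell'$ by (G2).

If the sign is $-$, then $R_3\subseteq R_2$, and the remaining columns are $\{2\}$ and $\{2,3\}$. We obtain
\[
\kappa_{(0,\ell,\ell')}=\sum_{j=0}^{\ell'}x_3^{\ell'-j}(x_1x_2)^jh_{\ell-j}(x_1,x_2),
\]
where $\ell=|R_2\setminus R_1|$ and $\ell'=|R_3\setminus R_1|$. Subtracting its exponents from $(\ell,\ell,\ell')$ gives $T(\ell,\ell')$, with $(r_1,r_2,r_3)=(1,2,3)$. The bounds on $\ell,\ell'$ follow from (G3).
\end{proof}

We use these coordinates and signs whenever we apply Section 3 to a test. Let $e=(p,q)$ be the edge $\{r_1,r_j\}$ of $\tau$, and let $A\subseteq\mathbb Z^\tau$ be a finite set with constant coordinate sum. Write $\sigma_e(A)=\sigma_j(\pm A)$. Put $W=\emptyset$ if the sign is $+$, and $W=\tau\setminus e$ if it is $-$. With $z_A(S)=\max_{a\in A}a(S)$, we have in both cases
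\begin{equation}\label{second}
\sigma_e(A)=z_A(W\cup\{p\})+z_A(W\cup\{q\})-z_A(W)-z_A(W\cup e).
\end{equation}
For the sign $-$, this follows by taking complements in $\tau$.

A family $F$ of tests is \emph{sparse} if their sites are pairwise at distance at least $50$. By Lemma \ref{blocks}, we can fix a monotone $y$ whose level sets are the tests of $F$ and singletons. Write $\ini_F$ for $\ini_y$. By Lemma \ref{face},
\begin{equation}\label{product}
\ini_F\chi=(\text{a monomial in the other variables})\cdot\prod_{\tau\in F}\chi_{D|\tau}.
\end{equation}

A \emph{factor pair} is a pair $(g,h)$ of nonzero polynomials with nonnegative coefficients such that $gh\le\chi$. It \emph{meets} $F$ if $gh$ and $\ini_F\chi$ have a monomial in common. In that case $\ini_Fg\cdot\ini_Fh\le\ini_F\chi$, and the \emph{mass} of the pair on $F$ is
\[
\beta=\frac{(\ini_Fg)(\mathbf1)\,(\ini_Fh)(\mathbf1)}{(\ini_F\chi)(\mathbf1)}.
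\]
Let $X$ and $Y$ be independent random exponents of $\ini_Fg$ and $\ini_Fh$, with probabilities proportional to the coefficients. Both have a constant coordinate sum on each level set, since $X+Y$ does. We say that the pair \emph{passes} $\tau$ in $F$ if the restrictions $X_\tau,Y_\tau$ form an $\varepsilon$-splitting of the support of $\chi_{D|\tau}$. Otherwise it \emph{fails} $\tau$ in $F$.

\begin{lem}\label{entropy}
A factor pair of mass $\beta$ on $F$ fails at most $\ln(1/\beta)/(2\varepsilon^2)$ tests in $F$.
\end{lem}

\begin{proof}
Let $Q$ be the law of $X+Y$, and let $P$ be the law defined by the coefficients of $\ini_F\chi$. Then $Q\le P/\beta$, so the relative entropy $\mathrm{KL}(Q\|P)$ is at most $\ln(1/\beta)$. By \eqref{product} and Lemma \ref{shape}, $P$ is a product of uniform laws $P_\tau$. Superadditivity of relative entropy with respect to a product measure, followed by Pinsker's inequality, gives
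\[
\ln(1/\beta)\ge\sum_{\tau\in F}\mathrm{KL}(Q_\tau\|P_\tau)\ge2\sum_{\tau\in F}d_{\mathrm{TV}}(Q_\tau,P_\tau)^2.
\]
Each failed test contributes more than $2\varepsilon^2$.
\end{proof}

\subsection{Ownership of edges}

Fix a factor pair $(g,h)$. A test $\tau$ is \emph{good} if the pair passes it in some sparse family that it meets. The supports $(A,B)$ of $X_\tau,Y_\tau$ for such a family are called a \emph{witness} of $\tau$. Different tests may need different families, so we must first compare witnesses.

\begin{lem}\label{agree}
Let $(A,B)$ and $(A',B')$ be witnesses of tests $\tau$ and $\tau'$, possibly equal, that contain the same edge $e=(p,q)$. Then
\[
|\sigma_e(A)-\sigma_e(A')|\le0.04M\qquad\text{and}\qquad|\sigma_e(B)-\sigma_e(B')|\le0.04M.
\]
\end{lem}

\begin{proof}
Let $F,F'$ be the corresponding families. We begin by finding an upper set that is adapted to both.

Group two members of $(F\setminus\{\tau\})\cup(F'\setminus\{\tau'\})$ together if their sites are at distance at most $8$. By sparsity, a group is a single test, or consists of one test from each family. Its \emph{block} is the set of all rows in the smallest rectangle containing the squares of its tests. Blocks are convex, with diameter at most $4$ for a single test and at most $12$ for two tests. Two blocks of single tests are at distance at least $5$. Any other two blocks contain tests from a common family, and so are at distance at least $50-24$. Similarly, $e$ is at distance at least $50-4-12$ from every block.

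Lemma \ref{blocks} therefore applies to the blocks together with $e$. Let $U$ be the set of rows on which the resulting $y$ is larger than on $e$. Both $U$ and $U\cup e$ are upper sets. Each test of $F\setminus\{\tau\}$ or $F'\setminus\{\tau'\}$ lies in $U$ or avoids $U\cup e$. Also, $U\cap\tau$ is the set $W$ of \eqref{second}: the third row of $\tau$ is $\succ p$ if the sign is $-$, and is $\prec q$ if the sign is $+$. The same holds for $\tau'$.

For $U\subseteq S\subseteq U\cup e$, let $G(S)$ and $H(S)$ be the maxima of $m(S)$ on the supports of $\ini_Fg$ and $\ini_Fh$. Define $G',H'$ in the same way from $F'$, and put $\rho(S)=\max\{\alpha(S),\alpha^e(S)\}$. As $U\setminus\tau$ is a union of level sets for $F$, the difference $G(S)-z_A(S\cap\tau)$ does not depend on $S$, and
\[
G(S)+H(S)=\alpha(U\setminus\tau)+z_{A+B}(S\cap\tau)\ge\rho(S)-M/100.
\]
The inequality uses Proposition \ref{local}(i), and the fact that $\alpha$ and $\alpha^e$ restrict to exponents of $\chi_{D|\tau}$. On the other hand, $gh\le\chi$ and Lemma \ref{four} give $G'(S)+H(S)\le\rho(S)$. Hence $G'(S)\le G(S)+M/100$. By symmetry, $|G(S)-G'(S)|\le M/100$ for all four sets $S$. Now \eqref{second} gives the first assertion. The second is symmetric.
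\end{proof}

We say that $g$ \emph{owns} an edge $e$ if the triangle test of $e$ has a witness $(A,B)$ with $B$ small. Similarly, $h$ owns $e$ if there is a witness with $A$ small. By Proposition \ref{local}(iii), every edge with a good triangle test has an owner.

\begin{lem}\label{own}
No edge has two owners. If the two edges of a good link test have owners, then they have the same owner.
\end{lem}

\begin{proof}
Suppose that $h$ owns $e$, with witness $(A,B)$. Then $\sigma_e(A)\le\ell_e/100\le0.06M$. Proposition \ref{local}(i) gives $\sigma_e(A)+\sigma_e(B)\ge\ell_e-0.02M$, so $\sigma_e(B)\ge0.97M$. By Lemma \ref{agree}, every witness $(A',B')$ of every test containing $e$ satisfies
\begin{equation}\label{gap}
\sigma_e(A')\le0.1M,\qquad\sigma_e(B')\ge0.93M.
\end{equation}
If $g$ owns $e$, the roles of $A'$ and $B'$ are exchanged. This proves the first assertion.

Now let $(A',B')$ be a witness of a link test, with edges $e=\{r_1,r_2\}$ and $e'=\{r_1,r_3\}$. By symmetry, assume that $h$ owns $e$. Proposition \ref{local}(ii) and \eqref{gap} give $\sigma_{e'}(A')\le0.11M$. So $g$ cannot own $e'$.
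\end{proof}

\begin{prop}\label{boundary}
If each of $g$ and $h$ owns $e^0_z$ for at least $N_0$ sites $z$, then at least $\sqrt{N_0}$ tests are not good.
\end{prop}

\begin{proof}
Call a site bad if one of its tests is not good, and let $b$ be the number of bad sites. Suppose that neither $z$ nor $z+(0,1)$ is bad. By Lemma \ref{own}, the edges $e^0_z$, $e^1_z$ and $e^0_{z+(0,1)}$ have the same owner. Using $e^2_z$ gives the corresponding statement for $z+(1,0)$.

If $b\ge k-2$, we are done, since $N_0\le(k-2)^2$. Otherwise, some horizontal line and some vertical line of sites contain no bad site. The owner of $e^0_z$ is constant on each such line. As horizontal lines meet vertical lines, it is the same on all of them. A site with the other owner lies on one of at most $b$ horizontal lines and on one of at most $b$ vertical lines. Thus $N_0\le b^2$.
\end{proof}

\subsection{Balanced pairs from a circuit}

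Let $F$ be a sparse family containing $N\ge1$ basic tests. For a nonzero polynomial $g$ with nonnegative coefficients, define
\[
\mu_F(g)=\frac1N\sum_{\tau\in F\text{ basic}}\frac{\text{range of the exponent of the apex variable of $\tau$ in }\ini_Fg}{\text{length of the edge of }\tau},
\]
where the range is the maximum minus the minimum. Then $\mu_F(gh)=\mu_F(g)+\mu_F(h)$ and $\mu_F(\chi)=1$. Moreover, $\mu_F(g)\le1$ if $g\le\chi$ has a monomial in common with $\ini_F\chi$. Call a factor pair \emph{balanced on $F$} if it meets $F$ and $\mu_F(g),\mu_F(h)\le2/3$.

The next lemma adapts the usual decomposition of a monotone circuit, see \cite{JS,Val}. The point is that one list serves for all faces.

\begin{lem}\label{circuit}
Suppose that $f\le\chi\le Kf$ and $L(f)=s$. There is a list of at most $3s$ factor pairs such that, for every sparse $F$ containing a basic test, some listed pair is balanced on $F$ and has mass at least $1/(3sK)$.
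\end{lem}

\begin{proof}
Let $f_v$ be the polynomial at a node $v$ of a circuit of size $s$ for $f$. Unfolding the circuit, and keeping one input at each addition, writes $f$ as a sum of terms indexed by parse trees. Replace a gate $v$ by a new variable $\zeta$, and let $h_{v,j}$ be the coefficient of $\zeta^j$ in the output. Then $f_v^jh_{v,j}\le f$ is the contribution of the trees in which $v$ occurs exactly $j$ times. Write $h_v=h_{v,1}$. For a gate $v$ with inputs $a,b$, list the pairs
\[
\begin{array}{ll}
(f_a,h_v),\ (f_b,h_v)&\text{if $v$ is an addition},\\[3pt]
(f_a,f_bh_v),\ (f_b,f_ah_v),\ (h_v,f_af_b)&\text{if $v$ is a multiplication},
\end{array}
\]
omitting those with a zero entry.

Fix $F$, and consider a parse tree whose monomial occurs in $\ini_F\chi$. Since $f$ and $\chi$ have the same support, $\mu_F$ is $1$ at the root. It is $0$ at the leaves. So the tree has a node $v$ with $\mu_F(f_v)>1/2$ whose children in the tree have $\mu_F\le1/2$. If $v$ occurs $j$ times, then $\mu_F(f_v^jh_{v,j})\le1$. Hence $j=1$ and $\mu_F(h_v)<1/2$.

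If $v$ is an addition and the tree uses the input $a$, then $(f_a,h_v)$ is balanced. If $v$ is a multiplication, the three numbers $\mu_F(f_a),\mu_F(f_b),\mu_F(h_v)$ are at most $1/2$ and have sum at most $1$. Separating the largest from the other two gives a balanced pair. In either case, the tree contributes to the product of a balanced pair. The masses of the balanced pairs therefore add up to at least
\[
(\ini_Ff)(\mathbf1)/(\ini_F\chi)(\mathbf1)\ge1/K.\qedhere
\]
\end{proof}

\begin{lem}\label{random}
There are an absolute constant $\theta\in(0,1)$ and a random sparse family $F$ such that, for every set $\mathcal T$ of tests,
\[
\Pr\bigl(|F\cap\mathcal T|<\theta|\mathcal T|\bigr)\le e^{-\theta|\mathcal T|}.
\]
\end{lem}

\begin{proof}
Mark each test independently with probability $1/2$. Put a marked test in $F$ if no other marked test has its site at distance less than $50$. With $C=7\cdot200^2$, each test belongs to $F$ with probability at least $2^{-C}$. We can choose at least $|\mathcal T|/C$ members of $\mathcal T$ whose sites are pairwise at distance at least $100$. Their memberships in $F$ are independent. Chernoff's bound proves the lemma with $\theta=2^{-C}/(8C)$.
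\end{proof}

\subsection{Proof of Theorem \ref{main}}

We restate the theorem before completing its proof.

\medskip\noindent{\bf Theorem \ref{main}.}
{\it There are absolute constants $\gamma>0$ and $k_0$ such that, for a grid diagram $D$ of order $k\ge k_0$, the inequalities $f\le\chi_D\le Kf$ with $K\ge1$ imply $K\cdot L(f)\ge2^{\gamma k}$.}

\begin{proof}
Put
\[
N_0=\frac{\theta(k-2)^2}{4},\qquad E=\frac{\ln(3\cdot2^{\gamma k})}{2\varepsilon^2}.
\]
Choose $\gamma$ small enough, and then $k_0$ large enough, that for $k\ge k_0$,
\begin{equation}\label{choice}
3\cdot2^{\gamma k}e^{-\theta\sqrt{N_0}}+e^{-4N_0}<1
\qquad\text{and}\qquad
E<\min\{\theta\sqrt{N_0},\,N_0/5\}.
\end{equation}
Suppose that $sK<2^{\gamma k}$, where $s=L(f)$, and take the list from Lemma \ref{circuit}. By Lemma \ref{random}, a union bound and \eqref{choice}, there is a sparse family $F$ with the following properties.
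\begin{itemize}
\item[(a)] The number $N$ of basic tests in $F$ is at least $4N_0$.
\item[(b)] If at least $\sqrt{N_0}$ tests are not good for a listed pair, then at least $\theta\sqrt{N_0}$ of them belong to $F$.
\end{itemize}

Let $(g,h)$ be a listed pair that is balanced on $F$ and has mass at least $1/(3sK)$. By Lemma \ref{entropy}, it fails at most $E\le N/20$ tests in $F$.

Consider a basic test that is passed in $F$, with witness $(A,B)$ and edge length $\ell$. If $B$ is small, then Proposition \ref{local}(i) gives
\[
\rng_1(A)\ge\ell-0.02M-0.01\ell\ge0.97\ell.
\]
Since $\mu_F(g)\le2/3$, this happens for at most $0.7N$ basic tests. For each of the other basic tests that are passed, $A$ is small. Hence $h$ owns $e^0_z$ for at least $0.3N-N/20=N/4\ge N_0$ sites $z$. By symmetry, the same is true of $g$.

Proposition \ref{boundary} and (b) now show that $F$ contains at least $\theta\sqrt{N_0}>E$ tests that are not good for $(g,h)$. The pair fails all of these in $F$, which is a contradiction.
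\end{proof}

\section{Proof of Theorem \ref{app}}

It remains to recognize the two diagrams of the Introduction as grid diagrams.

\medskip\noindent{\bf Theorem \ref{app}.}
{\it For $k\ge k_0$, we have $L(\kappa_{\alpha^{(k)}})\ge2^{\gamma k}$ and $L(\Sch_{w^{(k)}})\ge2^{\gamma k}$.}

\begin{proof}
By our ordering of the rows, if $p$ comes before $q$ and $p\not\prec q$, then the level of $q$ is at most the level of $p$.

In the skyline diagram of $\alpha^{(k)}$, every row of level $c$ has $R_p=\{1,\ldots,c\}$. So (G1) and (G2) hold. Every edge has length $1$ or $2$, and (G3) holds with $M=1$.

Next let $w=w^{(k)}$. Its Rothe diagram has no boxes after row $2k^2$, and deleting these empty rows does not change the character. If $p$ comes before $q$ and $p\not\prec q$, then $w(q)<w(p)$. This gives $R_q\subseteq R_p$, which is (G1).

The rows $p^*$ and $p$ are adjacent, and $w(p^*)=w(p)+1$. Hence $R_{p^*}=R_p\cup\{w(p)\}$. As $w(p)\notin R_q$ for every later row $q$, we obtain (G2).

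Finally, let $(p,q)$ be an edge with $p$ of level $c$. Then
\[
R_q\setminus R_p=\{j: w(p)<j<w(q),\ w^{-1}(j)>q\}.
\]
This set contains $3kc+1,\ldots,3kc+k$, since these values occur at the end of $w$. Any value $j$ with $w(p)<j\le3kc$ occurs before $p$, and $w(q)\le3k(c+2)$. Thus $k\le|R_q\setminus R_p|\le6k$, and (G3) holds with $M=k$.

Applying Theorem \ref{main} with $K=1$ completes the proof.
\end{proof}

\end{document}
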